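\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FE}{\mathcal{FE}_{sc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Cauchy and Goursat problems for wave equations]
{A short route to the Cauchy and Goursat problems for wave equations on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{wave equation, globally hyperbolic manifold, Cauchy problem, Goursat problem, Galerkin method}
\subjclass[2020]{35L05, 35L15, 58J45}

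\begin{document}

\begin{abstract}
B\"ar and Tagne Wafo proved that the Cauchy problem for a wave operator on a globally hyperbolic manifold is well posed in finite energy spaces of every real Sobolev order.
They also solved the Goursat problem for characteristic partial Cauchy hypersurfaces with past compact future.

We derive both theorems in full generality from one pointwise energy identity.
The proof uses no previous existence theorem for hyperbolic equations, no pseudodifferential calculus and no Green's operators.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P$ be a wave operator acting on sections of a vector bundle over a globally hyperbolic Lorentzian manifold $M$.
The two main theorems of B\"ar and Tagne Wafo \cite{BTW} concern the equation $Pu=f$.
The first one \cite[Thm.~13]{BTW} says that, for every real $k$, passing from $u$ to its Cauchy data and to $Pu$ is a topological isomorphism from a space of sections of finite $k$-energy onto the natural space of data.
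The second one \cite[Thm.~23]{BTW} says that the values of $u$ on a characteristic partial Cauchy hypersurface $\Sigma$ can be prescribed and determine $u$ on $J^+(\Sigma)$, provided that this set is past compact.
We give a simpler proof of both results, with the same hypotheses and conclusions (Theorems~\ref{thm:Cauchy} and~\ref{thm:Goursat}).

The proof in \cite{BTW} takes global existence and finite propagation speed for smooth data from \cite{BGP}, where they are obtained from Riesz distributions and the Hadamard construction.
To pass to Sobolev data, it treats the real powers of a time-dependent Laplacian as a smooth family of pseudodifferential operators.
Uniqueness for the Goursat problem rests on a Green's operator of the dual equation and on a Green's formula involving $H^{\pm1/2}(\Sigma)$.
Other routes to parts of the theory are known.
The smooth Cauchy problem can be reduced to a symmetric hyperbolic system, see \cite{B15} and \cite[Thm.~1.39]{Sch}.
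The classical local theory in real Sobolev orders uses pseudodifferential operators and duality \cite[Ch.~23]{H85}.
For smooth characteristic hypersurfaces the approach via Green's operators is developed further in \cite{L}.

Three observations make this machinery unnecessary.
First, we measure all Sobolev norms with one \emph{time-independent} Laplacian $\Delta$, unrelated to $P$.
A resolvent integral and the Cauchy--Schwarz inequality show that conjugation by $\Delta^s$ changes the equation only by terms of lower order.
So the energy estimate of order $k$ reduces to that of order $1$.
Second, the spectral projections of $\Delta$ commute with $\Delta^s$ and with the time derivative.
Hence Galerkin approximations obey the estimates of all orders at once, and existence and uniqueness follow from linear ordinary differential equations.
Third, the same energy identity can be integrated between two Lipschitz graphs inside the past of a point.
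This gives both finite propagation speed and uniqueness for the Goursat problem.

The tools are classical, and our contribution is the way they are combined.
For the Galerkin method see \cite[Ch.~3]{LM}; it is applied to wave equations on spacetimes, in the case $k=1$, in \cite{SV}.
The resolvent formula for fractional powers can be found in \cite[Ch.~V, \S3]{K} and is a familiar tool for commutators, see e.g.\ \cite{DFL}.
The estimate on Lipschitz graphs is H\"ormander's \cite{H90}, see also \cite{N}; we prove the localized version that we need.
The existence argument for the Goursat problem is a shortened form of the one in \cite{BTW}, compare also \cite{R}.
Beyond basic real and functional analysis, we assume only the textbook facts on causality and on Sobolev spaces stated in Section~\ref{sec:prelim}.

Section~\ref{sec:energy} contains the estimates.
The Cauchy problem is solved in Section~\ref{sec:Cauchy} and the Goursat problem in Section~\ref{sec:Goursat}.

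\section{Preliminaries}\label{sec:prelim}

\subsection{Globally hyperbolic manifolds}

Let $(M,g)$ be globally hyperbolic, of signature $(-+\cdots+)$.
Fix any Cauchy temporal function $t$, that is, a smooth function with past-directed timelike gradient whose nonempty levels $\Sigma_s=t^{-1}(s)$ are Cauchy hypersurfaces \cite{BS}.
Then $t(M)$ is an open interval and the gradient lines of $t$ give a splitting
\[
M=t(M)\times X,\qquad g=\beta\,(-dt^2+h_t),
\]
with a smooth function $\beta>0$ and Riemannian metrics $h_t$ on $X$.
The letter $I$ stands for an interval $[a,b]\subset t(M)$ with $a<b$, and $M_I:=I\times X$.

As usual, $I^\pm$ and $J^\pm$ denote chronological and causal futures and pasts, and $J=J^+\cup J^-$.
We use the following facts, see \cite[Ch.~14]{ON} and \cite[App.~A.5]{BGP}.
For every $K\subset M$ the sets $I^\pm(K)=I^\pm(J^\pm(K))=J^\pm(I^\pm(K))$ are open.
If $K$ is compact, then $J^\pm(K)$ is closed and $J^\pm(K)\cap M_I$ is compact.

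A closed set is \emph{spatially compact} if it lies in $J(K)$ for some compact $K$.
For given $\tau\in t(M)$ we may take $K\subset\Sigma_\tau$, because $J(K)\subset J(J(K)\cap\Sigma_\tau)$.
A closed set is \emph{past compact} if it has compact intersection with $J^-(q)$ for every point $q$, or equivalently with $J^-(K)$ for every compact $K$.

A \emph{future set} is a set $F\subset M$ with $I^+(F)\subset F$.
Its \emph{height function} in $M_I$ is
\[
\phi_F:X\to I,\qquad \phi_F(x):=\inf\big(\{s\in I\mid (s,x)\in F\}\cup\{b\}\big).
\]
The points of $M_I$ above the graph of $\phi_F$ lie in $F$, and those below it do not.
For any function $\phi$ with values in $I$ we measure $d\phi(x)$ with the metric $h_{\phi(x)}$.
We call $\phi$ \emph{weakly spacelike} if it is locally Lipschitz and $|d\phi|\le1$ almost everywhere.

\begin{lem}\label{lem:height}
The height function $\phi$ of a future set is weakly spacelike.
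\end{lem}

\begin{proof}
Work in a small coordinate ball of $X$.
For large $c$, every segment in $M_I$ from $(s,x)$ to $(s+c|y-x|,y)$, $y\ne x$, is timelike.
Letting $s\searrow\phi(x)$ gives $\phi(y)\le\phi(x)+c|y-x|$, an inequality which is trivial if its right hand side is at least $b$.
So $\phi$ is locally Lipschitz.

Let $\phi$ be differentiable at $x$.
If $\phi(x)=b$, then $d\phi(x)=0$.
Otherwise let $\xi\in T_xX$ satisfy $h_{\phi(x)}(\xi,\xi)<1$.
The curves $r\mapsto(s+r,x+r\xi)$ are timelike for $(s,r)$ near $(\phi(x),0)$.
As before, $\phi(x+r\xi)\le\phi(x)+r$ for small $r>0$, so $d\phi(\xi)\le1$.
\end{proof}

For $q\in M_I$ let $\psi_q$ be the height function of the closed future set $M\setminus I^-(q)$.
Then $I^-(q)\cap M_I=\{a\le t<\psi_q\}$.

\subsection{Partial Cauchy hypersurfaces}

Following \cite{BTW}, a \emph{partial Cauchy hypersurface} is a closed achronal topological hypersurface $\Sigma\subset M$.
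By achronality and invariance of domain, $\Sigma$ is the graph of a continuous function $\phi$ on an open set $O\subset X$.
Locally $\phi$ is a height function of $I^+(\Sigma)$, so it is locally Lipschitz.
One calls $\Sigma$ \emph{characteristic} if the induced metric $\beta(h_\phi-d\phi^2)$ degenerates almost everywhere.
This means that $|d\phi|=1$ almost everywhere.
We have
\begin{equation}\label{eq:JSigma}
J^+(\Sigma)\cap I^-(\Sigma)=\emptyset,\qquad J^+(\Sigma)=\Sigma\cup I^+(\Sigma).
\end{equation}
The first relation follows from achronality.
For the second, consider a future-directed causal curve from $\Sigma$ to a point outside $I^+(\Sigma)$.
It misses both sets $I^\pm(\Sigma)$, so it meets the open set $t(M)\times O$ exactly where it meets the closed set $\Sigma$.
Hence it stays in $\Sigma$.

\subsection{Sobolev spaces}

Let $N$ be a closed Riemannian manifold with volume measure $\mu$.
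Consider a real or complex vector bundle over $N$ with a positive definite metric and a compatible connection $D$.
Put
\[
\Delta:=1+D^*D,\qquad \|u\|_k:=\|\Delta^{k/2}u\|_{L^2},\qquad k\in\R,
\]
and let $H^k$ be the corresponding completion of the smooth sections.
We write $(\cdot,\cdot)$ for the $L^2$-product.
The following is standard \cite[Ch.~4 and~5]{T}.
The operator $\Delta$ has discrete spectrum and $\bigcap_kH^k=C^\infty$.
The spaces $H^k$ do not depend on the choices made and agree locally with the Euclidean Sobolev spaces.
A differential operator of order $\ell$ is bounded $H^k\to H^{k-\ell}$ for every $k\in\R$, with a bound depending on finitely many derivatives of its coefficients.
We say that an arbitrary linear operator on $C^\infty$ \emph{has order $\ell$} if it is bounded $H^k\to H^{k-\ell}$ for every $k\in\R$.

Let $V_m\subset C^\infty$ be the finite dimensional sum of the eigenspaces of $\Delta$ with eigenvalues at most $m^2$.
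The orthogonal projection $\Pi_m$ onto $V_m$ commutes with all powers of $\Delta$, and
\begin{equation}\label{eq:tail}
\|(1-\Pi_m)u\|_{k-1}\le m^{-1}\|u\|_k .
\end{equation}

On the possibly noncompact manifold $X\cong\Sigma_\tau$ we have the usual spaces $H^k_\loc$ and $H^k_c$.
The latter is the locally convex inductive limit of the spaces $H^k_K$ of $H^k$-sections supported in a compact set $K$.
(In \cite{BTW} the closure of the smooth sections in $H^k_K$ is used instead.
This gives the same limit, as one sees by enlarging $K$.)

\subsection{Wave operators}

Let $S\to M$ be a real or complex vector bundle with a connection $\nabla$.
Let $P$ be a \emph{wave operator} on $S$: it has smooth coefficients and locally equals $-g^{ij}\partial_i\partial_j$ up to terms of lower order.
Parallel transport along the $t$-lines identifies $S$ with the pull-back of a bundle over $X$.
Then $\nabla_tu$ becomes the ordinary derivative $\dot u=\partial_tu$, and $\nabla_\nu u=\beta^{-1/2}\dot u$ for the future unit normal $\nu$ of the $\Sigma_s$.
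We work with
\begin{equation}\label{eq:L}
L:=\beta P=\partial_t^2+B\,\partial_t+A .
\end{equation}
Here $B=B(t)$ is an endomorphism field and $A=A(t)$ is a second order differential operator on $X$ with scalar leading part $-h_t^{ij}\partial_i\partial_j$.

\subsection{Finite energy sections}

For a spatially compact set $Z$, consider the maps $t(M)\to H^k_\loc(X)$ of class $C^\ell$, respectively $L^2_\loc$, which are supported in $Z$.
They form Fr\'echet spaces, with the norms of $C^\ell(I,H^k)$, respectively $L^2(I,H^k)$, as seminorms.
The locally convex inductive limits over $Z$ are denoted by $C^\ell_{sc}(t(M),H^k)$ and $L^2_{\loc,sc}(t(M),H^k)$.
Their elements are regarded as distributional sections on $M$.
The space of finite $k$-energy sections associated with $P$ in \cite{BTW} is
\begin{multline*}
\FE^k(M,P,t):=\big\{u\in C^0_{sc}(t(M),H^k)\cap C^1_{sc}(t(M),H^{k-1})\;\big|\\
Pu\in L^2_{\loc,sc}(t(M),H^{k-1})\big\}.
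\end{multline*}
It carries the coarsest topology for which the two inclusions and the map $P$ into these three spaces are continuous.

\subsection{Closing up the slices}\label{subsec:close}

Let $Q\subset M_I$ be compact.
Choose a compact smooth domain $X_1\subset X$ and a smooth function $0\le\chi\le1$, supported in the interior of $X_1$, with $\chi=1$ near the projection of $Q$ to $X$.
Let $N$ be the double of $X_1$, equipped with the doubled bundle and with a fixed operator $\Delta$ as above.
On $I\times N$ the operator
\[
\partial_t^2+\chi B\,\partial_t+\chi A+(1-\chi)\Delta
\]
is again of the form \eqref{eq:L}, for a family of Riemannian metrics on $N$.
We keep the letters $L,A,B,h_t$ for the new objects and say that we have \emph{closed up around $Q$}.
Nothing has changed near $Q$, so sections supported in $Q$ may be viewed on $M_I$ or on $I\times N$.

Suppose that $Q\supset J^-(q)\cap M_I$.
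Then a weakly spacelike function $\phi:X\to I$ with $\phi\le\psi_q$ equals $a$ outside the projection of $Q$.
We extend it from $X_1$ to $N$ by the constant $a$; it remains weakly spacelike.

\section{The energy estimate}\label{sec:energy}

In this section $L$ is any operator of the form \eqref{eq:L} on $I\times N$, with $N$ closed.
The measure $\mu$, the bundle metric, $D$ and $\Delta$ do not depend on $t$.
Constants $C$ may depend on these data, on $I$, on $L$ and on Sobolev exponents.

For a $C^2$-section $u$ define the energy density $\rho=\rho(u)$ and a time-dependent vector field $Y$ on $N$ by
\[
\rho:=|u|^2+|\dot u|^2+h^{ij}\langle D_iu,D_ju\rangle,
\qquad
Y^j:=2\Re\, h^{ij}\langle\dot u,D_iu\rangle .
\]
Let $\dv$ be the divergence with respect to $\mu$.
Up to terms bounded by $C\rho$,
\begin{align*}
\partial_t\rho&\equiv2\Re\langle\dot u,\ddot u\rangle+2\Re\, h^{ij}\langle D_j\dot u,D_iu\rangle,\\
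\dv Y&\equiv-2\Re\langle\dot u,Au\rangle+2\Re\, h^{ij}\langle D_j\dot u,D_iu\rangle.
\end{align*}
Subtraction gives the energy identity
\begin{equation}\label{eq:identity}
\partial_t\rho-\dv Y=2\Re\langle\dot u,Lu\rangle+O(\rho).
\end{equation}
We integrate it first over slices and then between graphs.

\subsection{Slices}

\begin{lem}\label{lem:comm}
For each $s\in\R$ the operator $\Delta^sA\Delta^{-s}-A$ has order $1$, uniformly in $t\in I$.
\end{lem}

\begin{proof}
Conjugation by powers of $\Delta$ preserves orders, so the numbers $s$ with this property form a subgroup of $\R$.
We may therefore assume $-1<s<0$.
By scaling, $\int_0^\infty r^s(\lambda+r)^{-j}\,dr=c_j\lambda^{s+1-j}$ for $\lambda>0$ and $j=1,2$, where $0<c_j<\infty$.
With $R_r:=(\Delta+r)^{-1}$, expansion in eigensections gives
\[
\int_0^\infty r^sR_r\,dr=c_1\Delta^s,
\qquad
\int_0^\infty r^s\|R_ru\|_p^2\,dr=c_2\|u\|_{p+s-1}^2\quad(p\in\R).
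\]
Now $[R_r,A]=R_r[A,\Delta]R_r$.
The differential operator $[A,\Delta]$ has order $3$ because the principal symbols are scalar.
For smooth $u,v$ and any $p\in\R$, the Cauchy--Schwarz inequality yields
\[
|(v,[\Delta^s,A]u)|
\le C\int_0^\infty r^s\,\|R_rv\|_{3-p}\,\|R_ru\|_p\,dr
\le Cc_2\,\|v\|_{2-p+s}\,\|u\|_{p+s-1}.
\]
Thus $[\Delta^s,A]$ is bounded $H^{p+s-1}\to H^{p-s-2}$, so it has order $2s+1$.
Hence $[\Delta^s,A]\Delta^{-s}$ has order $1$.
\end{proof}

\begin{prop}[Energy estimate]\label{prop:energy}
For each $k\in\R$ there is a constant $C$ such that, for all $m$ and all $u\in C^2(I,V_m)$,
\[
\max_I\big(\|u\|_k^2+\|\dot u\|_{k-1}^2\big)
\le C\Big(\|u(a)\|_k^2+\|\dot u(a)\|_{k-1}^2+\int_I\|\Pi_mLu\|_{k-1}^2\,dt\Big).
\]
\end{prop}

\begin{proof}
Put $s:=(k-1)/2$ and $v:=\Delta^su$.
Then $E(t):=\int_N\rho(v)\,d\mu$ is uniformly equivalent to $\|v\|_1^2+\|\dot v\|_0^2=\|u\|_k^2+\|\dot u\|_{k-1}^2$.
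By Lemma~\ref{lem:comm}, and since $B$ has order $0$,
\[
Lv-\Delta^sLu=(A-\Delta^sA\Delta^{-s})v+(B-\Delta^sB\Delta^{-s})\dot v
\]
has $L^2$-norm at most $CE^{1/2}$.
Moreover $(\dot v,\Delta^sLu)=(\dot v,\Delta^s\Pi_mLu)$, because $\dot v$ takes values in $V_m$.
Integrating \eqref{eq:identity} for $v$ over $N$ gives $\dot E\le CE+\|\Pi_mLu\|_{k-1}^2$.
Gr\"onwall's lemma finishes the proof.
\end{proof}

\subsection{Graphs}

For a weakly spacelike $\phi:N\to I$ write $u_\phi(x):=u(\phi(x),x)$.
If $u$ is smooth, then $D(u_\phi)=(Du)_\phi+d\phi\otimes\dot u_\phi$ almost everywhere.
Taking the squared norm with respect to $h_\phi$, we find
\begin{equation}\label{eq:flux}
\sigma_\phi(u):=\rho_\phi+d\phi(Y_\phi)=|u_\phi|^2+|D(u_\phi)|^2+(1-|d\phi|^2)\,|\dot u_\phi|^2\ \ge0 .
\end{equation}

\begin{prop}\label{prop:graph}
Let $\phi\le\psi$ be weakly spacelike functions $N\to I$ and put $W:=\{\phi<t<\psi\}\subset I\times N$.
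Let $U\subset N$ be an open set containing $\{\phi<\psi\}$.
Then every smooth $u$ satisfies
\[
\int_U\sigma_\psi(u)\,d\mu+\int_W\rho\,dt\,d\mu
\le C\Big(\int_U\sigma_\phi(u)\,d\mu+\int_W|Lu|^2\,dt\,d\mu\Big).
\]
\end{prop}

\begin{proof}
For a sufficiently large constant $\kappa$, \eqref{eq:identity} gives
\[
\partial_t(e^{-\kappa t}\rho)-\dv(e^{-\kappa t}Y)\le e^{-\kappa t}(|Lu|^2-\rho).
\]
Integrate in $t$ from $\phi(x)$ to $\psi(x)$.
In terms of the Lipschitz vector field $\Xi:=\int_\phi^\psi e^{-\kappa t}Y\,dt$ on $N$, the result is, almost everywhere,
\[
e^{-\kappa\psi}\sigma_\psi(u)-e^{-\kappa\phi}\sigma_\phi(u)-\dv\Xi
\le\int_\phi^\psi e^{-\kappa t}(|Lu|^2-\rho)\,dt .
\]
Outside $U$ we have $\Xi=0$, hence $\dv\Xi=0$ almost everywhere there.
So $\int_U\dv\Xi\,d\mu=\int_N\dv\Xi\,d\mu=0$.
Integrate over $U$ and use that the weights lie between $e^{-\kappa b}$ and $e^{-\kappa a}$.
\end{proof}

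\section{The Cauchy problem}\label{sec:Cauchy}

\subsection{Closed slices}

We stay in the setting of Section~\ref{sec:energy} and consider the Banach spaces
\begin{align*}
\cE^k&:=\{u\in C^0(I,H^k)\cap C^1(I,H^{k-1})\mid Lu\in L^2(I,H^{k-1})\},\\
\cC^k&:=H^k\oplus H^{k-1}\oplus L^2(I,H^{k-1}).
\end{align*}
The norm of $\cE^k$ is the sum of the three norms occurring in its definition.

\begin{prop}\label{prop:closed}
For each $k\in\R$ the map $T:\cE^k\to\cC^k$, $Tu:=(u(a),\dot u(a),Lu)$, is an isomorphism.
Smooth sections are dense in $\cE^k$.
\end{prop}

\begin{proof}
a) \emph{$T$ is injective.}
Let $Tu=0$.
Then $\ddot u=-B\dot u-Au\in C^0(I,H^{k-2})$, so $\Pi_mu\in C^2(I,V_m)$.
By \eqref{eq:tail},
\[
\Pi_mL\Pi_mu=-\Pi_m\big(B(1-\Pi_m)\dot u+A(1-\Pi_m)u\big)
\]
is $O(1/m)$ in $C^0(I,H^{k-3})$.
Proposition~\ref{prop:energy}, with $k-2$ in place of $k$, gives $\Pi_mu\to0$ in $C^0(I,H^{k-2})$.
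Hence $u=0$.

b) \emph{The image of $\mathcal V:=\bigcup_mC^\infty(I,V_m)$ is dense.}
It suffices to approximate triples $(u_0,u_1,f)\in V_\ell\oplus V_\ell\oplus C^\infty(I,V_\ell)$, since these are dense in $\cC^k$ as $\ell$ varies.
For $m\ge\ell$ let $v_m\in C^\infty(I,V_m)$ solve the linear ordinary differential equation
\[
\Pi_mLv_m=f,\qquad v_m(a)=u_0,\quad\dot v_m(a)=u_1 .
\]
By Proposition~\ref{prop:energy}, with $k+2$ in place of $k$, the sequence $B\dot v_m+Av_m$ is bounded in $C^0(I,H^k)$.
By \eqref{eq:tail},
\[
Lv_m-f=(1-\Pi_m)(B\dot v_m+Av_m)
\]
is $O(1/m)$ in $C^0(I,H^{k-1})$.
Thus $Tv_m\to(u_0,u_1,f)$.

c) The map $T$ is bounded, and Proposition~\ref{prop:energy} gives $\|u\|_{\cE^k}\le C\|Tu\|_{\cC^k}$ on $\mathcal V$, hence on its closure $\overline{\mathcal V}$.
So $T(\overline{\mathcal V})$ is closed.
It equals $\cC^k$ by b), and then $\overline{\mathcal V}=\cE^k$ by a).
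\end{proof}

Clearly $\cE^1\subset H^1(I\times N)$.
A section $u\in H^1(I\times N)$ is absolutely continuous on almost every $t$-line, and there $\max_I|u|^2\le C\int_I(|u|^2+|\dot u|^2)\,dt$.
So $u\mapsto u_\phi$ is a well defined continuous map $H^1(I\times N)\to L^2(N)$.
It is the usual trace on the graph of $\phi$, since the two agree on smooth sections.

\begin{cor}\label{cor:vanish}
Let $\phi$, $\psi$ and $W$ be as in Proposition~\ref{prop:graph} and let $U:=\{\phi<\psi\}$.
Let $u\in\cE^1$ satisfy $Lu=0$ on $W$ and $u_\phi=0$ on $U$.
Then $u=0$ on $W$ in each of the following cases:
\begin{itemize}
\item[(i)] $\phi\equiv a$, and $\dot u(a)=0$ on $U$;
\item[(ii)] $|d\phi|=1$ almost everywhere on $U$.
\end{itemize}
\end{cor}

\begin{proof}
Choose smooth sections $v_j\to u$ in $\cE^1$.
Proposition~\ref{prop:graph}, applied to the pair $a\le\phi$ and the open set $N$, gives $\|v_\phi\|_1\le C\|v\|_{\cE^1}$ for smooth $v$.
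So $(v_j)_\phi$ converges in $H^1$, and its limit is $u_\phi$.
By \eqref{eq:flux} we get $\int_U\sigma_\phi(v_j)\,d\mu\to0$ in both cases.
Proposition~\ref{prop:graph} for the pair $\phi\le\psi$ now shows $v_j\to0$ in $L^2(W)$.
\end{proof}

\subsection{Arbitrary slices}

We return to $M$.
For a compact set $Z\subset M_I$, let $\cE^k_Z$ and $\cC^k_Z$ be the spaces of sections and of data on $M_I$ which have the regularity above and are supported in $Z$.
For the initial values this means support in $Z\cap\Sigma_a$.

\begin{prop}\label{prop:slab}
Let $Z\subset M_I$ be compact with $J^+(Z)\cap M_I=Z$.
Then $T:\cE^k_Z\to\cC^k_Z$ is an isomorphism for each $k\in\R$.
\end{prop}

\begin{proof}
Let $G$ be a relatively compact open neighborhood of $Z$ in $M_I$ and close up around $J^-(\overline G)\cap M_I$.
Then $\cE^k_Z\subset\cE^k$ and $\cC^k_Z\subset\cC^k$.
By Proposition~\ref{prop:closed}, only surjectivity remains to be shown.
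Let $y\in\cC^k_Z$ and $u:=T^{-1}y\in\cE^k$.

Fix $q\in G\setminus Z$.
By the assumption on $Z$, the compact set $J^-(q)\cap M_I$ is disjoint from $Z$.
Choose a smooth function on $I\times N$ which vanishes on this set and equals $1$ near $Z$.
Multiplying smooth approximations of $y$ by it, we get smooth data $y_j\to y$ in $\cC^k$ which vanish on $J^-(q)\cap M_I$.
By Proposition~\ref{prop:closed}, the solutions $T^{-1}y_j$ lie in $\cE^{\max(k,1)}$ and converge to $u$ in $\cE^k$.
By Corollary~\ref{cor:vanish}(i) with $\psi=\psi_q$ they vanish on $I^-(q)\cap\{t>a\}$.
Hence so does $u$.

Each point of $G\setminus Z$ with $t<b$ lies in $I^-(q)$ for a slightly later point $q\in G\setminus Z$.
Thus $u=0$ on $G\setminus Z$, where we use continuity in $t$ at $t=a$ and $t=b$.
The extension of $u|_G$ by zero to $M_I$ is the required preimage of $y$.
\end{proof}

\begin{thm}[{\cite[Thm.~13]{BTW}}]\label{thm:Cauchy}
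For all $\tau\in t(M)$ and $k\in\R$, the map
\begin{align*}
\FE^k(M,P,t)&\to H^k_c(\Sigma_\tau)\oplus H^{k-1}_c(\Sigma_\tau)\oplus L^2_{\loc,sc}(t(M),H^{k-1}),\\
u&\mapsto(u|_{\Sigma_\tau},\nabla_\nu u|_{\Sigma_\tau},Pu),
\end{align*}
is an isomorphism of topological vector spaces.
\end{thm}

\begin{proof}
a) Let $K\subset\Sigma_\tau$ be compact and let the data $(u_0,u_1,f)$ be supported in $J(K)$.
For $I=[\tau,b]$ apply Proposition~\ref{prop:slab} to the set $Z=J(K)\cap M_I=J^+(K)\cap M_I$ and the triple $(u_0,\beta^{1/2}u_1,\beta f)$.
It gives exactly one solution on $M_I$ with support in $J(K)$, and
\begin{equation}\label{eq:bound}
\max_I\big(\|u\|_k+\|\dot u\|_{k-1}\big)\le C_{K,I}\big(\|u_0\|_k+\|u_1\|_{k-1}+\|f\|_{L^2(I,H^{k-1})}\big).
\end{equation}
Reversing time gives the same for $I=[a,\tau]$.
By uniqueness, the solutions on nested intervals agree.
Since $u$ and $\dot u$ match at $t=\tau$, the equation also holds across $\Sigma_\tau$.
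So there is exactly one solution $u\in\FE^k(M,P,t)$ supported in $J(K)$.
Every spatially compact set lies in such a set $J(K)$, so the map is bijective.

b) A linear map on a locally convex inductive limit is continuous if it is continuous on each step.
Hence evaluation of $u$ at $\tau$ is continuous on $C^0_{sc}(t(M),H^k)$, and evaluation of $\nabla_\nu u$ is continuous on $C^1_{sc}(t(M),H^{k-1})$.
The map $P$ is continuous by the definition of the topology.
By the same criterion and \eqref{eq:bound}, the inverse is continuous as a map into $C^0_{sc}(t(M),H^k)$ and into $C^1_{sc}(t(M),H^{k-1})$.
Its composition with $P$ is the projection $(u_0,u_1,f)\mapsto f$.
Therefore it is continuous into $\FE^k(M,P,t)$.
\end{proof}

\begin{rem}\label{rem:speed}
Let $\Omega\subset M$ be closed with $J^+(\Omega)=\Omega$.
If the data are supported in $\Omega$, then so is the restriction of $u$ to $\{t\ge\tau\}$: replace $Z$ by $Z\cap\Omega$ in part a).
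This is finite propagation speed.

If the data are smooth, then $u\in\FE^k(M,P,t)$ for all $k$, and $\ddot u=\beta f-B\dot u-Au$ shows inductively that $u$ is smooth.
So the smooth existence theorem which serves as an input in \cite{BTW} is a consequence here.
\end{rem}

\section{The Goursat problem}\label{sec:Goursat}

Let $\Sigma$ be a partial Cauchy hypersurface.
Sections in $\FE^1(M,P,t)\subset H^1_\loc(M)$ have a trace on $\Sigma$, which can be computed along almost every $t$-line as above.
The admissible initial values in \cite{BTW} are the elements of
\[
H^1_c(\Sigma):=\{w|_\Sigma\mid w\in\FE^1(M,P,t)\}.
\]
We abbreviate $L^2_{\loc,sc}(M):=L^2_{\loc,sc}(t(M),H^0)$.

\begin{thm}[{\cite[Thm.~23]{BTW}}]\label{thm:Goursat}
Let $\Sigma$ be a characteristic partial Cauchy hypersurface whose causal future $\Omega:=J^+(\Sigma)$ is past compact.
Let $f\in L^2_{\loc,sc}(M)$ and $u_0\in H^1_c(\Sigma)$.
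Then the problem
\[
Pu=f\ \text{ on }\Omega,\qquad u|_\Sigma=u_0
\]
has a solution $u\in\FE^1(M,P,t)$, and any two solutions agree on $\Omega$.
\end{thm}

\begin{proof}
a) \emph{Existence.}
Choose $w\in\FE^1(M,P,t)$ with $w|_\Sigma=u_0$.
The section $f_1:=\mathbf 1_\Omega\cdot(f-Pw)\in L^2_{\loc,sc}(M)$ is supported in $\Omega\cap J(K)$ for some compact $K$.
Choose $\tau\in t(M)$ below the values of $t$ on the compact set $K\cup(\Omega\cap J^-(K))$.
Then $t>\tau$ on $\supp f_1$.
By Theorem~\ref{thm:Cauchy} there is $v\in\FE^1(M,P,t)$ with $Pv=f_1$ and vanishing Cauchy data on $\Sigma_\tau$.
It is zero for $t\le\tau$ by construction, so $\supp v\subset\Omega$ by Remark~\ref{rem:speed}.
By \eqref{eq:JSigma} it vanishes on $I^-(\Sigma)$, hence $v|_\Sigma=0$.
Thus $u:=w+v$ is a solution.

b) \emph{Uniqueness.}
Let $Pu=0$ on $\Omega$ and $u|_\Sigma=0$, and fix $q\in I^+(\Sigma)$.
Choose $I=[a,b]$ with $b=t(q)$ and with $t>a$ on the compact set $\Omega\cap J^-(q)$.
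Close up around $(\supp u\cup J^-(q))\cap M_I$, so that $u\in\cE^1$.
The functions
\[
\psi:=\psi_q,\qquad\phi:=\min(\phi_\Omega,\psi_q)
\]
are the height functions of $M\setminus I^-(q)$ and of its union with $\Omega$.
By Lemma~\ref{lem:height} and Subsection~\ref{subsec:close} they are weakly spacelike on $N$.
The region $W$ between their graphs satisfies $I^+(\Sigma)\cap I^-(q)\subset W\subset\Omega$.

Let $x\in U=\{\phi<\psi\}$, so that $\phi(x)=\phi_\Omega(x)<b$.
Since $\Omega$ is closed, the point $p=(\phi(x),x)$ lies in $\Omega\cap I^-(q)$.
In particular $\phi(x)>a$, so the points just below $p$ are not in $\Omega$.
Hence $p$ is not in the open set $I^+(\Sigma)$, and $p\in\Sigma$ by \eqref{eq:JSigma}.
Thus the graph of $\phi$ over $U$ is part of $\Sigma$.
It follows that $u_\phi=0$ and $|d\phi|=1$ almost everywhere on $U$.
Corollary~\ref{cor:vanish}(ii) gives $u=0$ on $I^+(\Sigma)\cap I^-(q)$.

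As $q$ varies, these open sets cover $I^+(\Sigma)$, which differs from $\Omega$ by the null set $\Sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B15}
C.~B\"ar, \emph{Green-hyperbolic operators on globally hyperbolic spacetimes},
Commun. Math. Phys. \textbf{333} (2015), 1585--1615.

\bibitem{BGP}
C.~B\"ar, N.~Ginoux and F.~Pf\"affle, \emph{Wave equations on Lorentzian manifolds and quantization},
European Mathematical Society, Z\"urich, 2007.

\bibitem{BTW}
C.~B\"ar and R.~Tagne Wafo, \emph{Initial value problems for wave equations on manifolds},
Math. Phys. Anal. Geom. \textbf{18} (2015), Art.~7; arXiv:1408.4995.

\bibitem{BS}
A.~N.~Bernal and M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes},
Commun. Math. Phys. \textbf{257} (2005), 43--50.

\bibitem{DFL}
P.~Degond, A.~Frouvelle and J.-G.~Liu, \emph{Phase transitions, hysteresis, and hyperbolicity for self-organized alignment dynamics},
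arXiv:1304.2929.

\bibitem{H85}
L.~H\"ormander, \emph{The analysis of linear partial differential operators III},
Springer, Berlin, 1985.

\bibitem{H90}
L.~H\"ormander, \emph{A remark on the characteristic Cauchy problem},
J. Funct. Anal. \textbf{93} (1990), 270--277.

\bibitem{K}
T.~Kato, \emph{Perturbation theory for linear operators},
2nd ed., Springer, Berlin, 1976.

\bibitem{LM}
J.-L.~Lions and E.~Magenes, \emph{Non-homogeneous boundary value problems and applications I},
Springer, Berlin, 1972.

\bibitem{L}
U.~Lupo, \emph{On the global ``two-sided'' characteristic Cauchy problem for linear wave equations on manifolds},
arXiv:1708.04953.

\bibitem{N}
J.-P.~Nicolas, \emph{On Lars H\"ormander's remark on the characteristic Cauchy problem},
Ann. Inst. Fourier \textbf{56} (2006), 517--543; arXiv:math/0504481.

\bibitem{ON}
B.~O'Neill, \emph{Semi-Riemannian geometry},
Academic Press, New York, 1983.

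\bibitem{R}
A.~D.~Rendall, \emph{Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations},
Proc. Roy. Soc. London Ser. A \textbf{427} (1990), 221--239.

\bibitem{SV}
Y.~Sanchez Sanchez and J.~A.~Vickers, \emph{Generalised hyperbolicity in spacetimes with string-like singularities},
arXiv:1602.03584.

\bibitem{Sch}
G.~Schmid, \emph{On the quantisation of linear gauge theories on Lorentzian manifolds: Maxwell's theory via complete gauge fixing},
arXiv:2604.27026.

\bibitem{T}
M.~E.~Taylor, \emph{Partial differential equations I. Basic theory},
2nd ed., Springer, New York, 2011.

\end{thebibliography}

\end{document}
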